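# Diversity-Multiplexing Tradeoff of Linear Relaying in Multi-Antenna Multi-Hop Networks: The Exact Curve and the Number of Rotations It Requires

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper determines the best Diversity-Multiplexing Tradeoff (DMT) of channel-independent linear relaying in a full-duplex multi-hop network, for any number of hops and antennas. Oveis Gharan, Bayesteh and Khandani showed that $N^3$ random unitary rotations achieve the cut-set bound when every node has $N$ antennas, and obtained similar results for some other antenna configurations. First, we find the exact number of rotations needed in every two-hop network. With $N\ge2$ antennas per node, it is two. Next, we show that in every multi-hop network random rotations achieve the convex envelope of the cut-set bound, and we again determine how many are needed. We then achieve the same curve with non-cooperating single-antenna relays that only shift phases. Finally, we prove that no channel-independent linear scheme, of any block length, exceeds the envelope. Hence such relaying achieves the cut-set bound if and only if that bound is convex.

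## I. Introduction

Amplify-and-Forward (AF) relays need neither a decoder nor a codebook. A natural way to measure the price of this simplicity in slow fading is the DMT of Zheng and Tse [2]. In a chain of full-duplex multi-antenna relays, the DMT is at most the smallest of the DMTs of the hops. Decode-and-forward attains this cut-set bound [3], and nonlinear relaying attains the cut-set bound of general full-duplex networks [4].

Yang and Belfiore [3] computed the DMT of plain AF, which is that of a product of Gaussian matrices and is in general below the bound. Finer asymptotics for such products are given in [5]. Time-varying linear relays recover the two end points of the bound [3], [6], [7]. The difficulty lies in the rest of the curve.

Oveis Gharan, Bayesteh and Khandani [1] analyzed the Random Sequential (RS) scheme, in which every relay applies an independent random unitary matrix in each of $L$ slots. Consider two hops with $m,p,n$ antennas, and let $q=\min(m,n)$. Theorem 1 of [1] states that RS is optimal if
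$$L\ge \min(p,q)^2\max(p,q).$$
Theorem 2 of [1] extends this to chains in which two adjacent nodes have no more antennas than any other node.

For relays that cannot cooperate, Rao and Hassibi [8] studied two-hop distributed space-time coding, and Yang and Belfiore [9] introduced time-varying phase shifts. Pedarsani, Lévêque and Yang showed that sign flips are optimal for two hops with two relay antennas [10]. They also proved that phase shifts are optimal for two hops and, with more hops, in the two-antenna case [11]. To our knowledge, the best DMT of linear relaying has remained unknown for general chains, with or without cooperation.

Here we show that the answer is the convex envelope $d^*$ of the cut-set bound. Our results are as follows.

1. For two hops, the sufficient condition of [1] is replaced by a necessary and sufficient one (Theorem 1).
2. In every chain, RS achieves $d^*$, and we identify exactly the values $L\ge2$ for which it does (Theorem 2). Two rotations suffice in all networks covered by Theorem 2 of [1], and they can be taken diagonal.
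3. In every chain, phase shifts with an explicit finite period achieve $d^*$ (Theorem 3). This removes the restrictions on hops and antennas in [11].
4. No channel-independent linear scheme exceeds $d^*$ (Theorem 4), although $d^*$ can lie strictly below the cut-set bound.

Section II describes the model. Section III proves the four results in turn, and Section IV concludes. Proofs of the lemmas are in the appendices.

### A. Notations

The norm $\|\mathbf A\|$ is the Frobenius norm, and $\lambda_i(\mathbf A)$ is the $i$th largest eigenvalue of $\mathbf A^H\mathbf A$. We write $\mathbf A[\mathcal T,\mathcal S]$ for the submatrix with rows $\mathcal T$ and columns $\mathcal S$, and $\det_k$ for the leading principal minor of order $k$. Empty minors equal one. A *Gaussian matrix* has i.i.d. $\mathcal{CN}(0,1)$ entries. Logarithms are to base 2. The positive constants $C$ and $\kappa$ may change from line to line, but depend neither on the power $P$ nor on the channel realization. Finally, $d_{m\times n}(r)$ is the point-to-point DMT of [2], which interpolates linearly between the points $(k,(m-k)(n-k))$, $k=0,\dots,\min(m,n)$.

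## II. System Model

We make the following assumptions.

- The network has layers $0,\dots,h$, where $h\ge2$ and layer $j$ has $N_j$ antennas. Layer $0$ is the source and layer $h$ is the destination. We set $b=\min_jN_j$ and call a layer with $b$ antennas a *bottleneck*.
- Layer $j$ receives $\mathbf y_j=\mathbf H_j\mathbf x_{j-1}+\mathbf n_j$, with white unit-variance Gaussian noise. The $\mathbf H_j$ are independent Gaussian matrices that stay fixed during the transmission.
- Relays are full-duplex. Blocks are pipelined, so processing delays are omitted.
- The source has no channel knowledge. The destination knows the channels and the relay operations.
- Each layer has average power at most $P$ per slot, where the average includes the fading.

In a *channel-independent linear scheme* of block length $L$, relay layer $j$ multiplies its $LN_j$ received samples by a matrix. This matrix may mix slots and antennas. It may depend on $P$, on the rate and on common randomness, but not on the channels.

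An outage occurs when the mutual information of a block is below $Lr\log P$. As in [1], the DMT is the outage exponent: a scheme *achieves* $d$ if its outage probability is at most $P^{-d(r)+o(1)}$ for all $0<r<b$.

In a *rotation scheme*, the source uses i.i.d. Gaussian inputs of full power, and layer $j$ sends $\alpha_{j,l}\mathbf\Theta_{j,l}\mathbf y_j$ in slot $l$, with $\mathbf\Theta_{j,l}$ unitary. For RS, these matrices are independent and Haar distributed. The gain $\alpha_{j,l}\le1$ can be a small constant. We also allow the gain used in [1], namely the largest value at most one that meets the power constraint for the given realization. Lemma 1 shows that this choice does not matter.

Write $d_j=d_{N_{j-1}\times N_j}$. The cut-set bound is $d_{\rm cut}=\min_jd_j$, and
$$d^*\triangleq\text{the largest convex function on }[0,b]\text{ not exceeding }d_{\rm cut}.$$
Since $d_{\rm cut}$ is concave between consecutive integers, $d^*$ is the lower convex hull of the points $(k,d_{\rm cut}(k))$, $k=0,\dots,b$. Put $c_i=d^*(i-1)-d^*(i)$ for $1\le i\le b$, and $c_i=0$ for $i>b$. These numbers are rational, and $c_1\ge\dots\ge c_b>0$. Moreover,
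$$c_k-c_{k+1}\le2,\qquad 1\le k<b. \tag{1}$$
Indeed, on the integers $d_{\rm cut}(k)-k^2$ is a minimum of affine functions, so the second differences of $d_{\rm cut}$ are at most 2. If $c_k>c_{k+1}$, then $d^*(k)=d_{\rm cut}(k)$ while $d^*(k\pm1)\le d_{\rm cut}(k\pm1)$. This gives (1).

For $s\ge0$, define
$$\Lambda(s)=\min_{0\le r\le b}\{d^*(r)+sr\}=\sum_{i=1}^b\min(s,c_i).$$
By convexity,
$$d^*(r)=\max_{0\le s\le c_1}\{\Lambda(s)-sr\}. \tag{2}$$

## III. Diversity-Multiplexing Tradeoff

### A. Two-Hop Network

The lemmas of this subsection hold for any number of hops and will be reused later. For a rotation scheme, define
$$\mathbf A_l=\mathbf H_h\mathbf\Theta_{h-1,l}\mathbf H_{h-1}\cdots\mathbf\Theta_{1,l}\mathbf H_1,\qquad J=\sum_{l=1}^L\log\det(\mathbf I+P\mathbf A_l\mathbf A_l^H).$$
Let $\mathcal E$ be the event that $\|\mathbf H_j\|\le\log P$ for all $j$. The probability of its complement decays faster than any power of $P$. The first two lemmas are standard; see [1], [2], [7] for closely related statements.

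**Lemma 1** *The mutual information of a rotation scheme is at most $J$. On $\mathcal E$, it is at least $J-C\log\log P$ for large $P$.*

*Proof:* See Appendix I. ∎

Since $d^*$ is continuous, we may therefore take $\{J<Lr\log P\}$ as the outage event.

**Lemma 2** *Let $\mathbf H$ be a $p'\times p$ Gaussian matrix, and let $\rho=\min(p,p')$.*

*(i) If $\sum_{i=k+1}^{\rho}e_i<(p-k)(p'-k)$ for $0\le k<\rho$, then $\mathbb E\prod_{i\le\rho}\lambda_i(\mathbf H)^{-e_i}<\infty$.*

*(ii) Let $0\le k\le\rho$ and $0<\eta\le1$. With probability at least $\kappa\eta^{(p-k)(p'-k)}$, we have $\|\mathbf H-\operatorname{diag}(\mathbf I_k,\mathbf 0)\|\le\frac14$ and $\mathbf H=\mathbf R+\mathbf E$, where $\operatorname{rank}\mathbf R\le k$ and $\|\mathbf E\|^2\le\eta$.*

*Proof:* See Appendix I. ∎

The proof in [1] bounds each eigenvalue of $\mathbf A_l$ separately. We instead control the single product
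$$\varphi(\mathbf A)=\prod_{i=1}^b\lambda_i(\mathbf A)^{-c_i}.$$
Throughout, $0<\varepsilon<1$ and $\gamma=(1-\varepsilon)/L$. As $d^*\le d_j$, Lemma 2(i) gives
$$\mathbb E\,\varphi(\mathbf H_j)^{1-\varepsilon}<\infty\quad\text{for every }j. \tag{3}$$

**Lemma 3** *If $\mathbb E\prod_l\varphi(\mathbf A_l)^\gamma<\infty$ along a sequence $\varepsilon\to0$, then the scheme achieves $d^*$. It also does so for almost every fixed realization of the rotations.*

*Proof:* See Appendix II. ∎

Let $p$ and $p'$ be the antenna numbers at the two ends of a hop. We call the ordered pair $(p,p')$ *$L$-admissible* if
$$d^*(a)\le(p-k)(p'-k)+L(k-a)(b-a) \tag{4}$$
for all integers $a,k$ with $0\le a\le b$ and $a\le k\le\min(p',a+p-b)$.

The right side is the cost of one way to fail. The hop drops to rank $k$, and then each of the $L$ rotations lets only $a$ of the $b$ signal dimensions through. Note that (4) always holds when $k=a$ or $a=b$. In particular, it imposes no condition when $p=b$.

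**Lemma 4** *Let $L\ge2$, let $(p,p')$ be $L$-admissible, and let $\mathbf H$ be a $p'\times p$ Gaussian matrix. For all but finitely many rational $\varepsilon$, there is a function $\Phi$ such that $\mathbb E\,\Phi(\mathbf H)^L<\infty$ and*
$$\mathbb E_{\mathbf\Theta}\,\varphi(\mathbf H\mathbf\Theta\mathbf B)^\gamma\le\Phi(\mathbf H)\,\varphi(\mathbf B)^\gamma$$
*for every matrix $\mathbf B$ with $p$ rows and rank at least $b$. Here $\mathbf\Theta$ is Haar distributed.*

*Proof:* See Appendix III. ∎

Fix a bottleneck layer. The *inner* end of a hop is the end nearer to this layer, and the other end is *outer*.

**Lemma 5** *Suppose a hop has $p$ antennas at its inner end and $p'$ at its outer end. If $(p,p')$ is not $L$-admissible, then RS with $L$ slots does not achieve $d^*$.*

*Proof:* See Appendix IV. ∎

**Theorem 1** *Consider a two-hop network with $m$, $p$ and $n$ antennas at the source, relay and destination. Let $q=\min(m,n)$ and $\Delta=|m-n|$. The RS scheme achieves the optimum DMT $d_{p\times q}$ if and only if $L\ge L^*$, where*
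$$L^*=\begin{cases}1,&\Delta\ge p-1,\\[4pt] \max\left\{2,\left\lceil\dfrac{p-q+1}{\Delta+1}\right\rceil\right\},&\Delta<p-1.\end{cases}$$

*Proof:* Here $d^*=d_{\rm cut}=d_{p\times q}$. Transposition preserves $J$ and the Gaussian and Haar laws, so we may assume $m\le n$.

The case $L=1$ is known. Let $n_0\le n_1\le n_2$ be the sorted antenna numbers. By [3], the DMT of the product channel is at most $d_{n_0\times n_1}$, and the two curves coincide exactly when $n_2+1\ge n_0+n_1$. If $p\le n$, this says that one slot is optimal exactly when $\Delta\ge p-1$. If $p>n$, then $\Delta<p-1$, and the maximum diversity is at most $mn<mp$.

It remains to show that, for $L\ge2$, optimality is equivalent to
$$L(\Delta+1)\ge p-m+1. \tag{5}$$

Suppose (5) fails. Then $p>n\ge m$, so the source is a bottleneck. The values $a=m-1$ and $k=n$ violate (4) for the pair $(p,n)$, and Lemma 5 applies.

Now suppose (5) holds. We claim that $(p,n)$ is $L$-admissible. This is automatic if $p\le m$, so let $p>m=b$. Put
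$$x=p-a,\qquad y=m-a,\qquad z=k-a,\qquad u=z-\Delta.$$
Then (4) reads $xy\le(x-z)(y-u)+Lzy$, or equivalently
$$u(x-z)\le(L-1)zy. \tag{6}$$
Since $x\ge z$, this holds for $u\le0$. Otherwise $1\le u\le\min(y,z)$, because $k\le n$. By (5), $x-y\le L(z-u+1)-1$, and hence $x-z\le(L-1)z+y-u$. Using $u\le(L-1)z$, we obtain
$$u(x-z)\le u(L-1)z+u(y-u)\le(L-1)zy,$$
which is (6).

Given the channels, the slots are independent. Lemma 4 and (3) thus give
$$\mathbb E\prod_l\varphi(\mathbf A_l)^\gamma\le\mathbb E\,\Phi(\mathbf H_2)^L\;\mathbb E\,\varphi(\mathbf H_1)^{1-\varepsilon}<\infty,$$
and Lemma 3 finishes the proof. ∎

For example, with eight antennas per node, [1] asks for 512 rotations, whereas $L^*=2$.

### B. General Multi-Hop Network

Lemma 4 has the same function $\varphi$ on both sides. It can therefore be iterated without increasing $L$.

**Theorem 2** *Consider any multi-hop network, and fix a bottleneck layer. Let $L_0$ be the smallest integer that is at least 2 and at least each of the numbers*
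$$\frac{d^*(a)-(p-k)(p'-k)}{(k-a)(b-a)},\qquad 0\le a<b,\quad a<k\le\min(p',a+p-b), \tag{7}$$
*where $a,k$ are integers and $(p,p')$ runs over the inner and outer antenna numbers of the hops. For $L\ge2$, the RS scheme achieves $d^*$ if and only if $L\ge L_0$. In that case, almost every fixed choice of rotations achieves $d^*$. Moreover,*
$$L_0\le\max\{2,\,N'-b+1\},$$
*where $N'$ is the number of antennas of any layer adjacent to a bottleneck.*

*Proof:* For $L\ge2$, the condition $L\ge L_0$ says that every hop is $L$-admissible. Necessity is therefore Lemma 5.

For sufficiency, choose a hop $j_0$ that touches the bottleneck. Build $\mathbf A_l$ from $\mathbf H_{j_0}$ by attaching the other hops one at a time, each with the rotation at its inner end. Lemma 4 applies to factors attached on the left. It also applies to factors attached on the right, since $\varphi(\mathbf A^T)=\varphi(\mathbf A)$. Integrating out the rotations in reverse order gives
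$$\mathbb E\big[\varphi(\mathbf A_l)^\gamma\mid\mathbf H_1,\dots,\mathbf H_h\big]\le\varphi(\mathbf H_{j_0})^\gamma\prod_{j\ne j_0}\Phi_j(\mathbf H_j),$$
where $\mathbb E\,\Phi_j(\mathbf H_j)^L<\infty$. The slots are conditionally independent and the channels are independent. Hence
$$\mathbb E\prod_l\varphi(\mathbf A_l)^\gamma\le\mathbb E\,\varphi(\mathbf H_{j_0})^{1-\varepsilon}\prod_{j\ne j_0}\mathbb E\,\Phi_j(\mathbf H_j)^L<\infty,$$
and Lemma 3 applies.

Finally, the numerator in (7) is at most $d^*(a)-d^*(\min(k,b))\le(k-a)c_{a+1}$. By (1), $c_{a+1}\le(b-a)\max(2,c_b)$. The bound on $L_0$ follows from $c_b=d^*(b-1)\le N'-b+1$. ∎

**Corollary 1** *Suppose, as in Theorem 2 of [1], that two adjacent layers have $b$ and $b'\ge b$ antennas and that all other layers have at least $b'$. Then $L=2$ achieves the optimum DMT $d_{b\times b'}$, for any number of hops. One may take $\mathbf\Theta_{j,1}=\mathbf I$ and $\mathbf\Theta_{j,2}=\mathbf D_j$, for almost every choice of diagonal unitary matrices $\mathbf D_j$.*

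*Proof:* Here $d^*=d_{\rm cut}=d_{b\times b'}$. Take the given layer with $b$ antennas as the bottleneck. Hops touching it impose no condition, and all other hops have $p,p'\ge b'$.

With $x=b'-a$, $y=b-a$ and $z=k-a$, condition (4) for $L=2$ becomes $y(x-2z)\le(p-k)(p'-k)$. This is clear if $x\le2z$. Otherwise,
$$(p-k)(p'-k)\ge(x-z)^2\ge x(x-2z)\ge y(x-2z).$$
Thus $L_0=2$.

Now diagonalize $\mathbf\Theta_{j,1}^H\mathbf\Theta_{j,2}=\mathbf U_j\mathbf D_j\mathbf U_j^H$, and set $\mathbf V_j=\mathbf\Theta_{j,1}\mathbf U_j$. The two rotations become $\mathbf V_j\mathbf U_j^H$ and $\mathbf V_j\mathbf D_j\mathbf U_j^H$. Absorbing $\mathbf V_j$ and $\mathbf U_j^H$ into the adjacent channels leaves the joint law of the channels unchanged. The eigenphases of a Haar matrix have an almost everywhere positive density, so the last claim follows from Theorem 2. ∎

### C. Distributed Relays

We now let every relay antenna be a separate node. In the rotate-and-forward scheme of [9], [11], the matrices $\mathbf\Theta_{j,l}$ are diagonal. We draw their diagonal entries independently and uniformly from the unit circle.

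**Theorem 3** *In every multi-hop network, rotate-and-forward achieves $d^*$ whenever $L\ge2c_1$. This also holds for almost every fixed choice of phases. In particular, $L\ge2\min_jN_{j-1}N_j$ always suffices, and $L\ge2(p+q-1)$ suffices for two hops.*

*Proof:* Define
$$Q=\max\;P^k\prod_{j=1}^h\big|\det\mathbf H_j[\mathcal S_j,\mathcal S_{j-1}]\big|^2, \tag{8}$$
where the maximum is over $0\le k\le b$ and over sets $\mathcal S_j$ of $k$ antennas in layer $j$. For a maximizing choice, let $f=P^{k/2}\det\mathbf A_l[\mathcal S_h,\mathcal S_0]$. Then $\det(\mathbf I+P\mathbf A_l\mathbf A_l^H)\ge|f|^2$.

By the Cauchy–Binet formula, $f$ has degree at most one in each phase. Different choices of the intermediate sets give different monomials. Hence one coefficient of $f$ has modulus $\sqrt Q$.

If $\theta$ is uniform on the unit circle and $0\le\mu<\frac12$, then
$$\mathbb E|g_0+\theta g_1|^{-2\mu}\le C\max(|g_0|,|g_1|)^{-2\mu}.$$
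This follows from $|1+t\theta|\ge\frac12|1+\theta|$ for $0\le t\le1$. Applying it to one phase at a time gives $\mathbb E|f|^{-2\mu}\le CQ^{-\mu}$ for fixed channels. For $0\le s<c_1$ we may take $\mu=s/L$, and so
$$\mathbb E\big[2^{-sJ/L}\mid\mathbf H_1,\dots,\mathbf H_h\big]\le CQ^{-s}. \tag{9}$$

The maximum in (8) couples the hops. To separate them, give each antenna $v$ a real *level* $\pi_v$, equal to 1 at the source and 0 at the destination. Define
$$\mathbf M_j(\pi)[v,u]=P^{(\pi_u-\pi_v)/2}\,\mathbf H_j[v,u],\qquad F(\pi)=\prod_{j=1}^h\det\big(\mathbf I+\mathbf M_j(\pi)^H\mathbf M_j(\pi)\big).$$
Let $\Pi$ be the set of assignments whose levels are multiples of $1/\lceil\log P\rceil$ in $[0,1]$. For large $P$, it has at most $(\log P)^C$ elements.

**Lemma 6** *On $\mathcal E$, for large $P$, we have $\min_{\pi\in\Pi}F(\pi)\le(\log P)^CQ$.*

*Proof:* See Appendix V. ∎

**Lemma 7** *For fixed $s\ge0$ and $0<\varepsilon<1$, we have $\mathbb E\,F(\pi)^{-s}\le CP^{-(1-\varepsilon)\Lambda(s)}$, uniformly in $\pi$.*

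*Proof:* See Appendix VI. ∎

Combining these lemmas with (9), we find that for every $s<c_1$,
$$\mathbb E\,2^{-sJ/L}\le\mathbb P\{\mathcal E^c\}+(\log P)^C\sum_{\pi\in\Pi}\mathbb E\,F(\pi)^{-s}\le P^{-\Lambda(s)+o(1)}. \tag{10}$$
Markov's inequality bounds the outage probability by $P^{sr-\Lambda(s)+o(1)}$. By (2) and the continuity of $\Lambda$, the scheme achieves $d^*$.

For fixed phases, let $Z_s(P)$ be the average of $2^{-sJ/L}$ over the channels alone. By (10), the sum $\sum_i2^{i(\Lambda(s)-\delta)}Z_s(2^i)$ has finite mean for each $\delta>0$. Almost surely, it is finite for all rational $s<c_1$ and $\delta>0$. Since $Z_s$ is nonincreasing in $P$, we get $Z_s(P)\le P^{-\Lambda(s)+o(1)}$, and the same conclusion follows.

The two explicit bounds follow from $c_1\le d^*(0)=\min_jN_{j-1}N_j$ and, for two hops, $c_1=p+q-1$. ∎

### D. Upper Bound for Linear Relaying

A decoding relay removes the effect of a partial fade before the next hop, but a linear relay passes it on. Two partial fades in different hops can then cause an outage that neither would cause alone. The next proof makes this precise.

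**Theorem 4** *For $0<r<b$, every channel-independent linear scheme has outage probability at least $P^{-d^*(r)-o(1)}$. The input distribution and the block length are arbitrary and may depend on $P$.*

*Proof:* Fix $0<r'<r$. By the definition of $d^*$, there are hops $i\le j$, integers $k_1,k_2\in[0,b]$ and $\tau\in[0,1]$ such that
$$r'=\tau k_1+(1-\tau)k_2,\qquad d^*(r')=\tau d_i(k_1)+(1-\tau)d_j(k_2).$$

Let $\mathbf K$ be the second-moment matrix of the source block, given the common randomness. Let $\mathbf W$ be the linear map from the source block to the block sent by layer $j-1$, multiplied on the right by $\mathbf K^{1/2}$. The power constraint gives $\mathbb E\|\mathbf W\|^2\le LP$.

Replace the destination by layer $j$, and reveal all earlier noise to it. Neither step decreases the mutual information $\mathcal I$. We also use
$$\det(\mathbf I+\mathbf{XY}\mathbf Y^H\mathbf X^H)\le\det(\mathbf I+\mathbf X\mathbf X^H)\det(\mathbf I+\mathbf Y\mathbf Y^H),$$
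which follows from $\det(\mathbf I+\mathbf X\mathbf X^H)=\sum_k\|\wedge^k\mathbf X\|^2$. Thus, for every $t>0$,
$$\mathcal I\le L\log\det(\mathbf I+t\mathbf H_j\mathbf H_j^H)+\log\det(\mathbf I+t^{-1}\mathbf W\mathbf W^H). \tag{11}$$
The constants below do not depend on $L$.

*Case $i=j$.* With probability at least $\frac12$ we have $\|\mathbf W\|^2\le2LP$, independently of $\mathbf H_j$. For $t=P$, the second term of (11) is then at most $CL$. By [2], the outage probability is at least $P^{-d_j(r')-o(1)}$. Convexity of $d_j$ gives $d_j(r')\le d^*(r')$.

*Case $i<j$.* Now $\mathbf W=\mathbf W(\mathbf H_i)$ is linear in $\mathbf H_i$. Put $\Gamma=\mathbb E_{\mathbf H_i}\|\mathbf W\|^2$. By the Cauchy–Schwarz inequality, $\|\mathbf W(\mathbf X)\|^2\le\Gamma\|\mathbf X\|^2$ for every $\mathbf X$. Also, $\Gamma$ is independent of $(\mathbf H_i,\mathbf H_j)$, and $\mathbb P\{\Gamma\le2LP\}\ge\frac12$.

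Apply Lemma 2(ii) to $\mathbf H_i$ with rank $k_1$ and $\eta=P^{-\tau}$, and to $\mathbf H_j$ with rank $k_2$ and $\eta=P^{\tau-1}$. These two events and $\{\Gamma\le2LP\}$ occur together with probability at least $\kappa P^{-d^*(r')}$.

On this intersection, take $t=P^{1-\tau}$. The first term of (11) is at most $L(1-\tau)k_2\log P+CL$. Writing $\mathbf H_i=\mathbf R+\mathbf E$, the second term is at most
$$\log\det\big(\mathbf I+2t^{-1}\mathbf W(\mathbf R)\mathbf W(\mathbf R)^H\big)+\log\det\big(\mathbf I+2t^{-1}\mathbf W(\mathbf E)\mathbf W(\mathbf E)^H\big).$$
The first matrix added to $\mathbf I$ has rank at most $Lk_1$ and trace at most $CLP^\tau$. The second has trace at most $CL$. By the arithmetic–geometric mean inequality, the sum is at most $L\tau k_1\log P+CL$. Therefore $\mathcal I\le Lr'\log P+CL$, which is an outage for large $P$.

In both cases, letting $r'\uparrow r$ proves the theorem. ∎

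**Corollary 2** *The best DMT of channel-independent linear relaying is exactly $d^*$, however the antennas of each layer are grouped into relays. It equals $d_{\rm cut}$ if and only if $d_{\rm cut}$ is convex.*

*Proof:* Theorem 3 requires no cooperation within a layer, and Theorem 4 allows full cooperation. ∎

*Remark 1*- For antenna numbers $(3,12,5,5)$, the values of $d_{\rm cut}$ at $r=0,1,2,3$ are $25,16,9,0$. Those of $d^*$ are $25,16,8,0$. With one relay per layer, decode-and-forward therefore strictly outperforms every channel-independent linear scheme at $r=2$.

## IV. Conclusion

The DMT of channel-independent linear relaying in a multi-hop network was shown to be the convex envelope of the cut-set bound. Fixed phase shifts of finite period attain the whole curve. For random unitary rotations, the required number of slots was determined exactly, and two slots suffice for equal antenna numbers and any number of hops. We do not claim that the period in Theorem 3 is minimal. The upper bound does not cover relay matrices that adapt to the channels.

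## Appendix I: Proofs of Lemmas 1 and 2

*Lemma 1.* In slot $l$, the destination sees the input through $(\prod_j\alpha_{j,l})\mathbf A_l$, in Gaussian noise of covariance at least $\mathbf I$. This gives the upper bound.

On $\mathcal E$, the noise covariance is at most $(\log P)^C\mathbf I$. With the gain of [1], the received power at layer $j$ is at most $P\|\mathbf H_j\|^2+N_j$. Thus either choice of gain satisfies $\alpha_{j,l}\ge1/(2\log P)$ for large $P$. Changing the signal-to-noise ratio by a factor $(\log P)^C$ changes each log-determinant by $O(\log\log P)$.

*Lemma 2(i).* The density of the ordered eigenvalues is proportional to
$$e^{-\sum_i\lambda_i}\prod_i\lambda_i^{|p-p'|}\prod_{i<j}(\lambda_i-\lambda_j)^2\le e^{-\lambda_1}\prod_i\lambda_i^{p+p'-2i}.$$
Put $u_k=\lambda_{k+1}/\lambda_k\in(0,1]$ and $\delta_k=(p-k)(p'-k)-\sum_{i>k}e_i>0$. The expectation is at most
$$C\int_0^\infty e^{-\lambda_1}\lambda_1^{\delta_0-1}\,d\lambda_1\prod_{k=1}^{\rho-1}\int_0^1u_k^{\delta_k-1}\,du_k<\infty.$$

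*Lemma 2(ii).* Fix a small $\delta>0$. Require the entries in the first $k$ rows and columns to lie within $\delta$ of those of $\operatorname{diag}(\mathbf I_k,\mathbf 0)$. Require also that the Schur complement of the leading $k\times k$ block have norm at most $\delta\sqrt\eta$. The second requirement confines the remaining block to a ball of that radius in $\mathbb C^{(p-k)(p'-k)}$, on which the Gaussian density is bounded below. This gives the stated probability. Take $\mathbf E$ to be the Schur complement padded with zeros.

## Appendix II: Proof of Lemma 3

For $x>0$ and $s,c\ge0$,
$$(1+Px)^{-s}\le(Px)^{-\min(s,c)}\le P^{-\min(s,c)}x^{-c}\max(1,x)^c.$$
Apply this with $x=\lambda_i(\mathbf A_l)$ and $c=c_i$. On $\mathcal E$ we obtain
$$2^{-sJ/L}\le(\log P)^CP^{-\Lambda(s)}\prod_l\varphi(\mathbf A_l)^{1/L}.$$
Choose $s$ to attain the maximum in (2). An outage on $\mathcal E$ then forces
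$$\prod_l\varphi(\mathbf A_l)^{1/L}\ge P^{d^*(r)}(\log P)^{-C}.$$
By Markov's inequality, this has probability at most $P^{-(1-\varepsilon)d^*(r)+o(1)}$. Now let $\varepsilon\to0$.

By Fubini's theorem, for almost every fixed choice of rotations the moment over the channels is finite for every $\varepsilon$ in the sequence. The same argument then applies.

## Appendix III: Proof of Lemma 4

Put $t_i=\gamma c_i$. For a $p\times p$ positive semidefinite matrix $\mathbf X$, define
$$\Psi(\mathbf X)=\mathbb E_{\mathbf\Theta}\prod_{k=1}^b{\det}_k(\mathbf\Theta^H\mathbf X\mathbf\Theta)^{-(t_k-t_{k+1})},$$
and set $\Phi(\mathbf H)=\Psi(\mathbf H^H\mathbf H)$.

Let $\mathbf U$ be a unitary matrix of left singular vectors of $\mathbf B$, in decreasing order of singular values. Evaluate $\wedge^k(\mathbf H\mathbf\Theta\mathbf B)$ on the wedge of the first $k$ right singular vectors of $\mathbf B$. This gives
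$$\prod_{i\le k}\lambda_i(\mathbf H\mathbf\Theta\mathbf B)\ge{\det}_k(\mathbf U^H\mathbf\Theta^H\mathbf H^H\mathbf H\mathbf\Theta\mathbf U)\prod_{i\le k}\lambda_i(\mathbf B).$$
Raise both sides to the power $-(t_k-t_{k+1})\le0$, and multiply over $k\le b$. Since $\mathbf{\Theta U}$ is Haar distributed, averaging gives the inequality of the lemma. It remains to prove that $\mathbb E\,\Phi(\mathbf H)^L<\infty$.

Let $\nu_i=t_i+i$ for $1\le i\le p$. Because $L\ge2$, (1) gives $\nu_1<\dots<\nu_b$. Also, $\nu_i=i$ for $i>b$. After excluding finitely many $\varepsilon$, all the $\nu_i$ are distinct. For $\mathbf X$ with eigenvalues $x_1>\dots>x_p>0$, the Gelfand–Naimark formula [12] (see also [13, Sec. 3.1]) states that
$$\Psi(\mathbf X)=\prod_{i<j}\frac{j-i}{\nu_j-\nu_i}\cdot\frac{\det\big[x_j^{\,p-\nu_i}\big]_{i,j=1}^p}{\prod_{i<j}(x_i-x_j)}. \tag{12}$$
The right side is symmetric in the $\nu_i$. We may thus replace them by their increasing rearrangement $\nu'_1<\dots<\nu'_p$.

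We bound (12) by its leading monomial, using a reduction to Schur polynomials as in [14]. Choose a positive integer $M$ such that all $M\nu_i'$ are integers. Put $y_i=x_i^{1/M}$ and $\mu_i=M(p-\nu'_i)-(p-i)$, so that $\mu$ is a nonincreasing integer sequence.

The determinant in (12) equals $s_\mu(y)\prod_{i<j}(y_i-y_j)$, where $s_\mu$ is a Laurent Schur polynomial. Every monomial of $s_\mu$ is at most $\prod_iy_i^{\mu_i}$. Moreover, $x_i-x_j\ge y_i^{M-1}(y_i-y_j)$ for $i<j$. Consequently,
$$\Psi(\mathbf X)\le C\prod_{i=1}^px_i^{-(\nu'_i-i)}=Cx_1^{-w_0}\prod_{k=1}^{p-1}\Big(\frac{x_k}{x_{k+1}}\Big)^{w_k}, \tag{13}$$
where $w_k=\sum_{i>k}(\nu'_i-i)$. By continuity, (13) also holds for repeated positive eigenvalues.

The $k$ smallest of the $\nu_i$ have indices $\{1,\dots,a\}\cup\{b+1,\dots,b+k-a\}$, for some $a$ with $0\le a\le b$ and $0\le k-a\le p-b$. Hence
$$\sum_{i\le k}(\nu'_i-i)=\sum_{i\le a}t_i+(k-a)(b-a),$$
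and so $w_k=\gamma d^*(a)-(k-a)(b-a)$. Let $\rho=\min(p,p')$. For $0\le k\le\rho$, admissibility gives
$$Lw_k\le(1-\varepsilon)\big[d^*(a)-L(k-a)(b-a)\big]\le(1-\varepsilon)(p-k)(p'-k). \tag{14}$$

Apply (13) to $\mathbf X=\mathbf H^H\mathbf H+\eta\mathbf I$. If $\rho<p$, the factors with $k>\rho$ equal one. The factor with $k=\rho$ is at most one, because (14) gives $w_\rho\le0$. Letting $\eta\downarrow0$, monotone convergence yields
$$\Phi(\mathbf H)^L\le C\lambda_1(\mathbf H)^{-Lw_0}\prod_{k=1}^{\rho-1}\Big(\frac{\lambda_k(\mathbf H)}{\lambda_{k+1}(\mathbf H)}\Big)^{Lw_k}.$$
The right side is $C\prod_{i\le\rho}\lambda_i(\mathbf H)^{-e_i}$ with $\sum_{i>k}e_i=Lw_k$ for $k<\rho$. It is integrable by (14) and Lemma 2(i).

## Appendix IV: Proof of Lemma 5

Let $(a,k)$ violate (4). Then $a<b$ and $k>a$, so $p>b$. After transposing if necessary, the hop is $\mathbf H_j$ and the bottleneck precedes layer $j-1$. The product $\mathbf B_l$ of the factors to the right of $\mathbf\Theta_{j-1,l}$ in $\mathbf A_l$ then has rank at most $b$.

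By Lemma 2(ii), with probability at least $\kappa P^{-(p-k)(p'-k)}$, all channels have norm at most $C$ and $\mathbf H_j=\mathbf R+\mathbf E$, where $\operatorname{rank}\mathbf R\le k$ and $\|\mathbf E\|^2\le1/P$. Condition on such channels and on the rotations of all layers other than $j-1$.

Choose matrices $\mathbf V$ of size $p\times k$ and $\mathbf U_l$ of size $p\times b$, with orthonormal columns, such that $\mathbf R=\mathbf{RVV}^H$ and $\mathbf B_l=\mathbf U_l\mathbf U_l^H\mathbf B_l$. The matrices
$$\mathbf Z_l=\mathbf V^H\mathbf\Theta_{j-1,l}\mathbf U_l$$
are independent. Each is distributed as the first $k$ rows of $\mathbf X(\mathbf X^H\mathbf X)^{-1/2}$, where $\mathbf X$ is a $p\times b$ Gaussian matrix.

Let $\mathbf X_0$ have as columns the standard basis vectors with indices $1,\dots,a,k+1,\dots,k+b-a$. This is possible because $k+b-a\le p$. Apply Lemma 2(ii) to the first $k$ rows of $\mathbf X$, with rank $a$ and $\eta=1/P$. Require also that the remaining block lie within $\frac14$ of the corresponding block of $\mathbf X_0$. Then all singular values of $\mathbf X$ are at least $\frac12$. It follows that, with probability at least $\kappa P^{-(k-a)(b-a)}$, the matrix $\mathbf Z_l$ lies within $CP^{-1/2}$ of a matrix of rank at most $a$.

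If this happens in every slot, the same is true of every $\mathbf A_l$, and $J\le La\log P+C$. For all $r>a$, the outage exponent is therefore at most
$$(p-k)(p'-k)+L(k-a)(b-a)<d^*(a).$$
By continuity, this is below $d^*(r)$ for $r$ slightly larger than $a$.

## Appendix V: Proof of Lemma 6

We first show that
$$\inf_\pi F(\pi)\le CQ, \tag{15}$$
where the relay levels range over all real numbers. This is an analytic counterpart of valuated matroid intersection [15], and it is closely related to the capacity inequalities of [16], [17]. We give a direct proof.

Let $\mathbf M=\bigoplus_j\mathbf M_j(\pi)$. Its columns are indexed by the set $\mathcal U$ of antennas in layers $0,\dots,h-1$, and its rows by the set $\mathcal V$ of antennas in layers $1,\dots,h$. Then
$$F=\sum_{|\mathcal S|=|\mathcal T|}|\det\mathbf M[\mathcal T,\mathcal S]|^2.$$
Call $(\mathcal S,\mathcal T)$ *balanced* if both sets contain the same relay antennas. A nonzero balanced minor uses the same number of antennas in every layer, and the relay levels cancel in it. Its squared modulus is thus one of the terms in (8), and is at most $Q$.

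The matrix
$$\mathbf O=\begin{bmatrix}\mathbf I\\ \mathbf M\end{bmatrix}(\mathbf I+\mathbf M^H\mathbf M)^{-1/2}$$
has orthonormal columns, and its rows are indexed by $\mathcal U\sqcup\mathcal V$. Its maximal minor on the rows $(\mathcal U\setminus\mathcal S)\sqcup\mathcal T$ has squared modulus $|\det\mathbf M[\mathcal T,\mathcal S]|^2/F$.

Each relay antenna $v$ indexes two rows, $v'\in\mathcal U$ and $v''\in\mathcal V$. Balanced pairs correspond to row sets containing exactly one of $v',v''$ for each $v$. Let $g(\mathbf O)$ be the largest squared modulus of a maximal minor on such a row set. Then
$$g(\mathbf O)\le Q/F. \tag{16}$$

Let $\ell_w$ be the squared norm of row $w$. By Cauchy–Binet, $\ell_w$ is the sum of the squared moduli of the maximal minors containing that row. Differentiating the sum for $F$ therefore gives
$$\frac{\partial\ln F}{\partial\pi_v}=(1-\ell_{v'}-\ell_{v''})\ln P.$$
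Since $\ln F$ is smooth and bounded below, there is a sequence of assignments along which its gradient tends to zero. Along a subsequence, $\mathbf O$ converges to a point of the compact set
$$\mathcal K=\{\mathbf O:\ \mathbf O^H\mathbf O=\mathbf I,\ \ \ell_{v'}+\ell_{v''}=1\text{ for every relay antenna }v\}.$$
This set depends only on the antenna numbers, and $g$ is continuous. By (16), inequality (15) follows once we show that $g>0$ on $\mathcal K$.

We use Rado's theorem [18]: a finite family of sets of vectors has linearly independent representatives if the union of every $t$ members has rank at least $t$. Take the pairs $\{v',v''\}$, together with $N_0$ copies of the set of all source and destination rows. This family has $|\mathcal U|$ members.

For $\mathbf O\in\mathcal K$, the weights $\ell_w$ sum to 1 on each pair, and hence to $N_0$ on the source and destination rows. Any set of rows has operator norm at most one, so its rank is at least its total weight. Rado's condition holds, and the resulting representatives give $g(\mathbf O)>0$. This proves (15).

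It remains to move the levels into $\Pi$. Let $\hat\pi$ be $\pi$ clipped to $[0,1]$. Let $\mathbf M'$ be the matrix formed with column levels $\min(\pi_u,1)$ and row levels $\max(\pi_v,0)$. It arises from $\mathbf M(\pi)$ by shrinking rows and columns, so $\det(\mathbf I+\mathbf M'^H\mathbf M')\le F(\pi)$.

The entries of $\mathbf M'$ and $\mathbf M(\hat\pi)$ agree unless $\pi_u<0$ or $\pi_v>1$. In those cases, both scaling factors lie in $[0,1]$. On $\mathcal E$, the difference $\mathbf D=\mathbf M(\hat\pi)-\mathbf M'$ thus satisfies $\|\mathbf D\|^2\le h\log^2P$. Since
$$\mathbf I+\mathbf M(\hat\pi)^H\mathbf M(\hat\pi)\preccurlyeq2(1+\|\mathbf D\|^2)(\mathbf I+\mathbf M'^H\mathbf M'),$$
we get $F(\hat\pi)\le(\log P)^CF(\pi)$. Finally, rounding $\hat\pi$ to $\Pi$ changes each minor by a bounded factor.

## Appendix VI: Proof of Lemma 7

Let $\rho_j=\min(N_{j-1},N_j)$, and define
$$\Lambda_j(s)=\min_{0\le k\le\rho_j}\{d_j(k)+sk\}=\sum_{i=1}^{\rho_j}\min(s,\,N_{j-1}+N_j-2i+1).$$
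This function is affine between consecutive integers. Also, $\Lambda_j\ge\Lambda$: use $d_j(k)\ge d^*(k)$ for $k\le b$, and $\Lambda(s)\le sb$ for $k>b$.

Take $e_i=(1-\varepsilon)\min(s,N_{j-1}+N_j-2i+1)$. The inequality $(1+t\lambda_i)^{-s}\le(t\lambda_i)^{-e_i}$ and Lemma 2(i) give
$$\mathbb E\det(\mathbf I+t\mathbf H_j^H\mathbf H_j)^{-s}\le Ct^{-(1-\varepsilon)\Lambda_j(s)}\quad\text{for all }t>0. \tag{17}$$

Write $Y_j(s)=\mathbb E\det(\mathbf I+\mathbf M_j^H\mathbf M_j)^{-s}$, and first let $s$ be a positive integer. If $\mathbf X$ is an independent $N_{j-1}\times s$ Gaussian matrix, then $Y_j(s)=\mathbb E\,e^{-\|\mathbf M_j\mathbf X\|^2}$. Given $\mathbf X$, the rows of $\mathbf M_j$ contribute independent factors. Let $G_{\mathbf X}(\pi_v)$ be the conditional mean of the factor from row $v$, which depends on $v$ only through its level. By Hölder's inequality,
$$Y_j(s)=\mathbb E\prod_vG_{\mathbf X}(\pi_v)\le\prod_v\Big(\mathbb E\,G_{\mathbf X}(\pi_v)^{N_j}\Big)^{1/N_j}.$$
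Each expectation on the right is the original moment with all row levels set to $\pi_v$. Transposing and repeating the argument for the columns gives
$$Y_j(s)\le\prod_{u,v}\Big(\mathbb E\det(\mathbf I+P^{\pi_u-\pi_v}\mathbf H_j^H\mathbf H_j)^{-s}\Big)^{1/(N_{j-1}N_j)}.$$

Let $\bar\pi_j$ be the mean level of layer $j$, and put $\beta_j=\max(\bar\pi_{j-1}-\bar\pi_j,0)$. From (17) and $Y_j\le1$,
$$Y_j(s)\le CP^{-(1-\varepsilon)\beta_j\Lambda_j(s)}. \tag{18}$$
This is trivial for $s=0$. Since $\log Y_j$ is convex in $s$ and $\Lambda_j$ is affine between integers, (18) extends to all real $s\ge0$.

Finally, the hops are independent, and $\sum_j\beta_j\ge\bar\pi_0-\bar\pi_h=1$. Hence
$$\mathbb E\,F(\pi)^{-s}=\prod_jY_j(s)\le CP^{-(1-\varepsilon)\Lambda(s)}.$$
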